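# Temporal Network Creation Games: Six Hubs and Eight Edges per Agent Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a temporal network creation game, the nodes of a complete graph with time-labeled edges are selfish agents. Each buys edges in order to reach a set of terminals along time-respecting paths. Baligács recently showed that $7n$ edges always connect all $n$ agents. This bounds the total cost, but not the share of an agent that can only pay for incident edges, and it says nothing about stability.

We prove a structure theorem for temporal cliques. Every node can select at most *eight* incident edges so that all pairs are connected by temporal walks through a fixed set of at most *six* nodes. In particular, temporal cliques have spanners of constant arboricity. The proof uses no recursion. Its main step samples the hubs from a mixed equilibrium of an auxiliary three-player game.

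It follows that every instance has an additive $8$-approximate Nash equilibrium whose cost is within a constant factor of the optimum. If agents may buy non-incident edges, we show that every socially optimal network is formed by a multiplicative $15$-approximate equilibrium. Finally, we settle the two cases of the exact existence conjecture that Bilò et al. single out as challenging. Nash equilibria exist for lifetime three in both settings, and for three terminals in the local setting. The conjecture remains open in general.

## 1 Introduction

The links of a transport or communication network are often available only at particular times, so a route is useful only if its links come in the right order. Such networks are also rarely built by one planner. An airline pays for its own flights and relies on those of other airlines for onward connections.

Temporal network creation games [4, 5] combine these two features. The agents are the nodes of a temporal clique, and each wants to reach its destinations while buying few edges. The basic question is whether there is always a network that is cheap and that the agents are content to pay for.

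For a central planner, the question of cost was settled only recently: every temporal clique has a temporally connected subgraph with at most $7n$ edges [3]. This does not yet help individual agents. A graph with $7n$ edges may contain a clique on $\sqrt n$ nodes, and if edges are paid for by their endpoints, one of these nodes pays for $\Omega(\sqrt n)$ edges. Less is known about stability. Nash equilibria were known to exist for lifetime two and for two terminals, and they are conjectured to exist always [4, 5].

We show that a constant contribution from every agent always suffices. The reason is that in every temporal clique a constant number of nodes can carry all connections. We first fix the model and then state the results.

### 1.1 Model and Notation

**Temporal graphs.** A *host graph* $H$ is a complete graph on a set $V$ of $n\ge 2$ nodes, together with a set $T\subseteq V$ of $k\ge1$ *terminals*. Each edge has a finite nonempty set of positive integer *labels*. A *time edge* is an edge together with one of its labels, and the largest label is the *lifetime*.

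A *temporal walk* is a walk along time edges with non-decreasing labels. It may repeat nodes and edges, and it can always be shortened to a temporal path. Node $u$ *reaches* $v$ *by time* $\tau$ if there is a temporal walk from $u$ to $v$ with labels at most $\tau$. Every node reaches itself by the empty walk.

A set of time edges is a *terminal spanner* if every node reaches every terminal in it. It is a *temporal spanner* if every node reaches every node. A set $Q\subseteq V$ is a *hub set* of a temporal spanner if, for all distinct $s,t\in V$, the spanner contains a temporal walk from $s$ to $t$ that visits $Q$.

**The game.** We use the model of [5]. Each agent $v\in V$ buys a set $S_v$ of time edges. In the *local setting* they must be incident to $v$, and in the *global setting* they are arbitrary. A strategy profile $\mathbf s$ forms the graph $G(\mathbf s)=\bigcup_v S_v$. For a constant $C>1$, the cost of $v$ is
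$$|S_v|+C\cdot|\{t\in T: v\text{ does not reach }t\text{ in }G(\mathbf s)\}|.$$

A profile is a *Nash equilibrium* (NE) if no agent can lower its cost by changing its strategy. It is an *additive $\beta$-approximate NE* if no agent can lower its cost by more than $\beta$. It is a *multiplicative $\beta$-approximate NE* if no agent can lower its cost by more than a factor of $\beta$.

The *social cost* is the sum of all costs. The *Price of Stability* (PoS) is the worst ratio, over host graphs, between the social cost of the best equilibrium and the optimal social cost.

An agent can always buy a direct edge to a missing terminal. So it suffices to consider deviations after which the agent reaches all terminals. For the same reason, a social optimum forms a minimum terminal spanner, and its cost is at least $n-1$.

An agent *needs* an edge of a terminal spanner if it misses some terminal without that edge. An agent that buys a single edge and needs it plays a best response.

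### 1.2 Our Contribution

Our main result holds for arbitrary labels.

**Theorem 1.** *Every host graph has a temporal spanner with a hub set of size at most $6$ whose time edges can be assigned to their endpoints so that each node receives at most $8$. It can be computed in polynomial time.*

Every node set $X$ spans at most $8|X|$ edges of this spanner, so its arboricity is bounded by a constant. The total of $8n$ edges does not improve on $7n$. What is new is that the spanner is sparse on every subset of the nodes, and that constantly many nodes serve all pairs.

The table lists our results for the game.

| Host graphs | Setting | Existence | Social cost |
|---|---|---|---|
| lifetime $\le2$ | both | NE [4, 5] | $n-1$ |
| $k=2$ | both | NE [5] | $\le n$ |
| **all** | both | **additive $8$-approximate NE** (Corollary 6) | $\le 8$ per agent |
| **all** | global | **multiplicative $15$-approximate NE** (Theorem 7) | optimal |
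| **lifetime $\le 3$** | both | **NE** (Theorem 9) | $\le n-1+k$ |
| **$k=3$** | local | **NE** (Theorem 10) | $\le n+2$ |

We do not prove that exact equilibria always exist, and our guarantee for arbitrary host graphs in the local setting is additive only. Section 2 proves Theorem 1, Section 3 constructs equilibria, and Section 4 bounds their efficiency.

### 1.3 Related Work

Bilò et al. [4] introduced the local game with $T=V$. They proved that equilibria exist for lifetime two and left lifetime three open. In [5], the same authors added terminals, multiple labels and the global setting. They proved existence for two terminals and left three terminals open. Both papers bound the Price of Anarchy, and neither bounds the PoS of Nash equilibria in general. Later variants let agents choose the labels [10] or care about temporal distances [6].

The study of temporal spanners goes back to Kempe, Kleinberg and Kumar [12]. General temporal graphs may need $\Omega(n^2)$ edges [2]. For cliques, Casteigts, Peters and Schoeters [7] proved a bound of $O(n\log n)$. They also considered *pivots*, which are nodes that everyone reaches by some time and that reach everyone afterwards. Not every temporal clique has a pivot. Angrick et al. [1] introduced partial pivots and found linear spanners for further classes of cliques. Baligács [3] proved the bound $7n$ by a recursive construction, and Baligács et al. [13] obtained almost linear spanners with three hops. These results bound the total number of edges. We know of no earlier constant bound on the number of hubs or on the number of edges per node.

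Several of our steps build on earlier ideas. The edge set in Lemma 4 adapts the reverted edges of [1] and the extended stars of [3]. Sampling a small set from an equilibrium lottery, as in Lemma 5, is a method from committee selection [8, 11]. The reduction in Section 3.3 is a variant of dismountability [7] and extends the two-terminal construction of [5].

## 2 Hubs

In this section we prove Theorem 1. Keep one label $\lambda(u,v)$ on each edge, since a spanner of the resulting graph is also a spanner of $H$. Put $\lambda(v,v)=0$. A step of a walk from a node to itself uses no edge.

We start with the standard fact that gathering at prescribed nodes costs one edge per node.

**Lemma 2.** *Let $Q$ be a set of nodes of a temporal graph with deadlines $\delta(q)$, and suppose that every node reaches some $q\in Q$ by time $\delta(q)$. Let $d(v)$ be the largest $\tau$ such that, for some $q\in Q$ with $\tau\le\delta(q)$, node $v$ reaches $q$ using labels in $[\tau,\delta(q)]$. Then there is a rooted spanning forest such that*

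1. *its roots are the nodes $q\in Q$ with $d(q)=\delta(q)$;*
2. *the parent edge of every other node $v$ has label $d(v)$;*
3. *$d$ does not decrease on the way to a root.*

*Proof.* Among the walks witnessing $d(v)$, take one with the least number $\ell(v)$ of edges. Then $\ell(v)=0$ exactly for the nodes in item 1. For any other node, the first edge of the walk has label $d(v)$ by maximality. We take it as the parent edge. Its other endpoint $u$ satisfies either $d(u)>d(v)$, or $d(u)=d(v)$ and $\ell(u)<\ell(v)$. Hence the parent edges contain no cycle. ∎

Reversing time gives the corresponding fact for one source. If $q$ reaches all nodes using labels at least $\tau$, then it does so within a spanning tree.

The proof of Theorem 1 rests on the following partition of the neighbors of a node.

**Definition 3** (early set). For a node $r$, let $\alpha(r)$ be the largest $\tau$ such that $r$ reaches all nodes of $H$ using labels at least $\tau$. The *early set* of $r$ is
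$$E(r)=\{v\in V:\lambda(r,v)\le\alpha(r)\}.$$

The value $\alpha(r)$ exists because $H$ is complete. By its maximality, there is a node $x(r)$ that $r$ cannot reach using labels greater than $\alpha(r)$.

We distinguish whether some three early sets have empty intersection. The first lemma shows that the two nodes $r$ and $x(r)$ can serve all destinations outside $E(r)$.

**Lemma 4.** *Let $r\in V$, $x=x(r)$ and $L\subseteq V\setminus E(r)$. Every node can select at most two incident edges, and every node of $L$ at most two more, such that the following holds. For all $s\in V$ and $t\in L$, the selected edges contain a temporal walk from $s$ to $t$ through $r$ or $x$.*

*Proof.* For $s\in V$, let $b(s)$ minimize $\lambda(r,b)$ among all $b\in L$ with $\lambda(s,b)\le\lambda(r,b)$. For $t\in L$, let $o(t)$ maximize $\lambda(x,o)$ among all $o\notin\{x,t\}$ with $\lambda(x,o)\le\lambda(o,t)$.

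Every $s\in V$ selects $\{s,x\}$ and $\{s,b(s)\}$. Every $t\in L$ also selects $\{t,r\}$ and $\{t,o(t)\}$. Loops and undefined edges are omitted.

Fix $s\in V$ and $t\in L$. If $\lambda(s,t)\le\lambda(r,t)$, then $t$ is a candidate for $b(s)$. Hence
$$\lambda(s,b(s))\le\lambda(b(s),r)\le\lambda(r,t),$$
and $s,b(s),r,t$ is the required walk.

Otherwise $\lambda(s,t)>\lambda(r,t)>\alpha(r)$. Then $r,t,s$ is a temporal walk with labels greater than $\alpha(r)$. By the choice of $x$, it neither ends in $x$ nor extends to $x$. So $s\ne x$ and $\lambda(s,x)<\lambda(s,t)$, which makes $s$ a candidate for $o(t)$. Hence
$$\lambda(s,x)\le\lambda(x,o(t))\le\lambda(o(t),t),$$
and $s,x,o(t),t$ is the required walk. ∎

If every three early sets intersect, then everyone can gather at five nodes early enough to go on to any destination. To see this, we first find a distribution under which every node has a constant probability of reaching a random node through a random intermediate node. We then show that five samples from this distribution serve all nodes at once.

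**Lemma 5.** *Suppose that $E(u)\cap E(v)\cap E(w)\neq\emptyset$ for all $u,v,w\in V$, not necessarily distinct. Then there is a set $Q$ of at most five nodes such that every node reaches some $q\in Q$ by time $\alpha(q)$.*

*Proof.* Let $\operatorname{arr}(s,y)$ be the least $\tau\ge0$ such that $s$ reaches $y$ by time $\tau$. Let $\operatorname{dep}(y,q)$ be the largest $\tau\le\alpha(q)$ such that $y$ reaches $q$ using labels in $[\tau,\alpha(q)]$, or $-1$ if there is none. Call an ordered triple $(s,y,q)$ *good* if
$$\operatorname{arr}(s,y)\le\operatorname{dep}(y,q).$$
In this case $s$ reaches $q$ by time $\alpha(q)$.

*Any three nodes have a good ordering.* Take a node $z$ in all three early sets. Name the three nodes $s,y,q$ so that
$$\lambda(s,z)\le\lambda(y,z)\le\lambda(q,z)\le\alpha(q).$$
The walks $s,z,y$ and $y,z,q$ show that $\operatorname{arr}(s,y)\le\lambda(y,z)\le\operatorname{dep}(y,q)$. This remains true if some of the four nodes coincide.

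*The distribution.* Consider a game in which each of three players picks a node. A player who picks $s$ while the others pick $y$ and $q$ pays
$$\mathbf 1[(s,y,q)\text{ is good}]+\mathbf 1[(s,q,y)\text{ is good}].$$
By the previous step, the three payments always sum to at least $1$.

By Nash's theorem [14], every finite symmetric game has a mixed equilibrium in which all players use the same distribution. Let $\mu$ be such a distribution. In this equilibrium each player pays at least $1/3$ in expectation, and no pure strategy pays less. For independent $y,q\sim\mu$, the two indicators above have the same expectation. Therefore
$$\Pr_{y,q\sim\mu}[(s,y,q)\text{ is good}]\ge\frac16\qquad\text{for every }s\in V.\tag{1}$$

*The sample.* Draw $y,q_0,q_1,\dots,q_5$ independently from $\mu$. Let $A_j$ be the event that $\operatorname{dep}(y,q_j)>\operatorname{dep}(y,q_i)$ for all $i\neq j$. These six events are disjoint and equally likely. None of them occurs if $q_0=\dots=q_5$, which has positive probability. Thus $\Pr[A_0]<1/6$. By averaging, we can fix $q_1,\dots,q_5$ such that
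$$\Pr_{y,q\sim\mu}\Big[\operatorname{dep}(y,q)>\max_{1\le i\le5}\operatorname{dep}(y,q_i)\Big]<\frac16.\tag{2}$$

Let $Q=\{q_1,\dots,q_5\}$ and let $s$ be any node. Some pair $(y,q)$ lies in the event of (1) but not in the event of (2). For this pair and some $i$,
$$\operatorname{arr}(s,y)\le\operatorname{dep}(y,q)\le\operatorname{dep}(y,q_i).$$
Hence $s$ reaches $q_i$ by time $\alpha(q_i)$. ∎

*Proof of Theorem 1.* Suppose first that $E(r_1)\cap E(r_2)\cap E(r_3)=\emptyset$ for some nodes $r_1,r_2,r_3$. Partition $V$ into sets $L_i\subseteq V\setminus E(r_i)$, and apply Lemma 4 to each pair $(r_i,L_i)$. Every node lies in exactly one $L_i$, so it selects at most $3\cdot2+2=8$ edges. The selected edges form a temporal spanner, and the nodes $r_i$ and $x(r_i)$ form a hub set.

Otherwise, take $Q$ from Lemma 5. By Lemma 2, there is a forest in which every node reaches some $q\in Q$ by time $\alpha(q)$. For each $q\in Q$, add a spanning tree rooted at $q$ in which $q$ reaches all nodes using labels at least $\alpha(q)$. The union is a temporal spanner with hub set $Q$. Every node selects its parent edge in each of these at most six forests.

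In both cases, an edge selected by both endpoints is assigned to one of them. All values $\alpha$ and $\operatorname{arr}$ can be computed in polynomial time. The triple or the set $Q$ can then be found by trying all candidates, so $\mu$ need not be computed. ∎

Neither constant can be lowered to one. If all labels are distinct and $n\ge5$, then every temporal spanner has at least $2n-4>n$ edges by the gossip bound [9]. For the hubs, take nodes $s_0,s_1,t_0,t_1$ with
$$\lambda(t_0,t_1)=1,\quad\lambda(s_i,t_i)=2,\quad\lambda(s_i,t_{1-i})=3,\quad\lambda(s_0,s_1)=4.$$
No temporal walk from $s_i$ to $t_i$ visits $t_{1-i}$, and none from $s_i$ to $t_{1-i}$ visits $s_{1-i}$.

## 3 Equilibria

We first treat arbitrary host graphs and then turn to exact equilibria. Edges may again have several labels.

### 3.1 Approximate Equilibria

**Corollary 6.** *In both settings, every host graph has a profile in which each agent has cost at most $8$. This profile is an additive $8$-approximate NE and can be computed in polynomial time.*

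*Proof.* Every agent buys the edges assigned to it by Theorem 1. It then reaches all terminals, and no deviation has negative cost. ∎

In the global setting we obtain a multiplicative guarantee, even for the social optimum. Here we must make sure that no paying agent can stop paying altogether. We use the theorem of Baligács [3] that every temporal clique has a temporal spanner with at most $7n$ time edges, computable in polynomial time.

**Theorem 7.** *In the global setting, every inclusion-minimal terminal spanner $G$ with at most $7n$ time edges is formed by a multiplicative $15$-approximate NE. In particular, this holds for every minimum terminal spanner. Some multiplicative $15$-approximate NE can be computed in polynomial time.*

*Proof.* If $k=1$, then $G$ is a tree by Lemma 2 and minimality. Letting every node buy its edge towards the terminal gives an NE. So let $k\ge2$.

Call a time edge of $G$ with label $\tau$ *universal* if its endpoints reach all terminals in $G$ using labels at least $\tau$. If this holds for one endpoint, it holds for both. If $v$ reaches all terminals in a subgraph of $G$, then the earliest edge at $v$ in that subgraph is universal. Hence every node has a universal incident edge, and it misses a terminal if all such edges are deleted.

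We claim that the universal edges form a forest. Suppose they contain a cycle, possibly consisting of two parallel time edges. Let $e$ be an edge of the cycle with the smallest label $\tau$.

- If the whole cycle has label $\tau$, then the rest of the cycle can replace $e$ in any walk.
- Otherwise, start at either endpoint of $e$ and follow the cycle away from $e$. Edges of label $\tau$ lead to a universal edge of larger label, from which all terminals are reachable without $e$. So any node that uses $e$ reaches all terminals without it.

Both cases contradict the minimality of $G$, which proves the claim.

This forest has no isolated node, and its degrees satisfy $\sum_v(\deg v-1)<n$. So fewer than $n/15$ nodes have degree above $15$. As forests are bipartite, the other nodes contain a set $I$ of at least $7n/15$ nodes that is independent in the forest.

Give each $v\in I$ all its universal edges. Since $15|I|\ge7n$, the other edges of $G$ can be distributed over $I$ so that nobody buys more than $15$. Agents outside $I$ have cost $0$. An agent in $I$ has cost at least $1$ after any deviation, because it misses a terminal if it buys nothing.

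For the last statement, apply this construction to an inclusion-minimal terminal spanner contained in the spanner of [3]. ∎

### 3.2 Lifetime Three

Call a time edge *usable* for $v$ if it lies on a temporal walk of $H$ that starts at $v$. The next lemma certifies best responses even against global deviations.

**Lemma 8.** *Let a profile with pairwise disjoint strategies form a terminal spanner $G$. Suppose that $v$ buys edges $e_1,\dots,e_m$ from $v$ to terminals $t_1,\dots,t_m$, where $e_i$ is the only time edge of $G$ at $t_i$ that is usable for $v$. Suppose that $v$ buys at most one further edge $e_0$, and that it needs $e_0$. Then $v$ plays a best response in the global setting.*

*Proof.* Consider a deviation after which $v$ reaches all terminals. No usable edge of another agent touches any $t_i$. Contract $V\setminus\{t_1,\dots,t_m\}$ to one node. The new strategy must connect the resulting $m+1$ nodes, so it has at least $m$ edges.

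Suppose that it has exactly $m$ edges and that $e_0$ exists. The new edges then form a tree on the contracted graph. So a path from $v$ to a node outside $\{t_1,\dots,t_m\}$ uses none of them. A terminal that $v$ misses in $G-e_0$ is such a node, and it is still missed. Hence $m+1$ edges are necessary. ∎

**Theorem 9.** *Every host graph of lifetime at most three has a profile with at most $n-1+k$ time edges that is an NE in both settings.*

*Proof.* All edges below are bought by an endpoint, so it suffices to rule out global deviations. If some terminal spanner is a tree, we root it at a terminal and let every other node buy its parent edge. This is an NE. So assume that no terminal spanner is a tree.

Let $H_\tau$ be the graph on $V$ formed by the edges having label $\tau$. By assumption, $H_1,H_2,H_3$ are all disconnected. The *cell* of a node is the pair consisting of its components in $H_1$ and in $H_3$. Two cells are *opposite* if they differ in both coordinates. Nodes in opposite cells are adjacent in $H_2$.

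*Case 1: some cell $(P,Q)$ has no opposite cell.* Then $V=P\cup Q$. The sets $P\setminus Q$ and $Q\setminus P$ are nonempty and completely joined in $H_2$. Let $K$ be the component of $H_2$ that contains them, and fix $q\in Q\setminus P$.

If $T\subseteq Q$, take a spanning tree of $Q$ with label $3$ and join $P\setminus Q$ to $q$ with label $2$. This tree is a terminal spanner, contrary to our assumption. So there is a terminal $p\in P\setminus Q$.

Every node $o\notin K$ lies in $P\cap Q$. Hence $\{o,p\}$ has label $1$ and $\{o,q\}$ has label $3$. We define the profile as follows.

- Root a spanning tree of $K$ with label $2$ at $p$. Every other node of $K$ buys its parent edge.
- Every $o\notin K$ buys $\{o,p\}$.
- Node $q$ also buys $\{q,o\}$ for every terminal $o\notin K$.

Every node reaches all of $K$ by time $2$, and then the other terminals through $q$. Each agent needs its edge of label $1$ or $2$ to reach $p$. Since $q\notin P$, the bought edges of label $1$ are not usable for $q$. So Lemma 8 applies to every agent.

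*Case 2: every cell has an opposite cell.* The graph that joins opposite cells has no isolated vertex. It is disconnected, because $H_2$ is. Let $(P_0,Q_0)$ and $(P_1,Q_1)$ be opposite. A cell in another component shares a coordinate with both, so it is $(P_0,Q_1)$ or $(P_1,Q_0)$. Both of these occur, since neither is isolated. Exchanging the roles of the two pairs shows that there are exactly four cells.

The two pairs of opposite cells are therefore the components of $H_2$. It follows that the two cells of each $P_i$ are completely joined with label $1$, and the two cells of each $Q_j$ are completely joined with label $3$.

If $T\subseteq Q_j$, take a spanning tree of $Q_j$ with label $3$ and attach all other nodes with label $1$. Again this contradicts our assumption. So both $Q_0$ and $Q_1$ contain terminals.

Take an inclusion-minimal set of edges of label $3$ between $P_0$ and $P_1$ that covers all terminals. Each of these edges has a terminal endpoint that no other one covers. Let the other endpoint buy it.

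In each $P_i$, choose one *center* in each of the two cells. Every other node of $P_i$ buys the edge of label $1$ to the center of the other cell of $P_i$. If we add the edge of label $1$ between the two centers, all nodes of $P_i$ reach all terminals. If neither center needs this edge, we omit it, and all nodes of $P_i$ still reach all terminals through their centers. Otherwise, a center that needs it buys it.

Edges of label $1$ in $P_{1-i}$ are not usable for nodes of $P_i$. So the two decisions are independent, and the edges of label $3$ satisfy the condition of Lemma 8. A non-center needs its edge of label $1$, because without it the node cannot leave its set $Q_j$. So Lemma 8 applies to every agent.

In both cases the profile consists of a forest and at most $k$ further edges. ∎

### 3.3 Three Terminals

**Theorem 10.** *In the local setting, every host graph with three terminals has an NE with at most $n+2$ time edges.*

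The idea is to attach all agents by single edges to at most three roots, in such a way that no root can profit from these edges. It then remains to choose edges between the roots and the terminals.

A path from an agent uses an edge bought by that agent only as its first edge. So an agent never gains by choosing a later label. We may therefore keep only the smallest label $\lambda(u,v)$ of each edge.

**Trimming.** We define times $\varphi(v)$ and remove nodes in rounds $\tau=1,2,\dots$. In round $\tau$, consider the components formed by the edges of label $\tau$ among the nodes still present.

1. If $\varphi(v)$ is undefined and the component of $v$ contains a terminal other than $v$, set $\varphi(v)=\tau$.
2. In every component that still contains a node with undefined $\varphi$, keep one such node and remove all other nodes.

Terminals are never removed. Let $H'$ be the temporal graph on $V$ consisting of all edges whose endpoints are both present at the start of the round given by their label. Call a node that is never removed a *survivor*. The edges from a survivor $x$ to the other terminals lie in $H'$. So $\varphi(x)$ is defined, and it is at most each of their labels.

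A node removed in round $\tau$ reaches the kept node of its component by time $\tau$. That node is either removed in a later round or survives with $\varphi>\tau$. Thus every node reaches, in $H'$, some survivor $x$ by time $\varphi(x)$. Let $A$ be an inclusion-minimal set of survivors with this property, and call its members *roots*.

For a root $x$, let $K_x$ be its component in round $\varphi(x)$. A *core edge* joins a root $x$ to a terminal outside $K_x$.

**Lemma 11.** *The graph $H'$ has a spanning forest with one tree $F_x$ for each root $x$, such that:*

1. *Every node of $F_x$ reaches $x$ in $F_x$ by time $\varphi(x)$. The edges of $F_x$ with label $\varphi(x)$ form a spanning tree of $K_x$.*
2. *Every core edge is strictly later than all forest edges at its endpoints.*
3. *Suppose that all agents other than a root $x$ buy only forest edges and core edges, while $x$ plays any strategy. Then every temporal path from $x$ to a terminal consists of at most one edge bought by $x$, then forest edges within $K_x$, and then core edges.*

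*Proof.* We first make two observations.

(a) A temporal path in $H'$ from a survivor $x$ to another survivor starts with a label of at least $\varphi(x)$. Indeed, in each round before $\varphi(x)$, all other nodes of the component of $x$ are removed. They have no later edges in $H'$.

(b) No root $x$ reaches another root $z$ in $H'$ by time $\varphi(z)$. Otherwise, by (a), every node that reaches $x$ by time $\varphi(x)$ could continue to $z$. This contradicts the minimality of $A$.

Apply Lemma 2 to $H'$ and $A$ with deadlines $\varphi$. By (b), we have $d(x)=\varphi(x)$ for all $x\in A$, so there is one tree $F_x$ per root. Also by (b), no temporal walk in $H'$ from $x$ uses an edge of another tree.

Every $v\in K_x$ has $d(v)\ge\varphi(x)$, and $x$ reaches it by time $\varphi(x)$. By (b), it lies in $F_x$, and so $d(v)=\varphi(x)$. Conversely, a node of $F_x$ with $d(v)=\varphi(x)$ is joined to $x$ by edges of that label. This proves item 1.

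Let $\{x,t\}$ be a core edge with $t\notin K_x$. Its label is at least $\varphi(x)$, and equality would put $t$ in $K_x$. So it is later than all edges of $F_x$. If $t$ lies in another tree, then $\lambda(x,t)>d(t)$ by (b), and all forest edges at $t$ have labels at most $d(t)$. This proves item 2.

For item 3, only the first edge of the path can be bought by $x$. This edge lies in $H'$. Otherwise its other endpoint was removed in an earlier round, so it is a non-terminal from which the path cannot continue. By (a), all labels on the path are at least $\varphi(x)$. Hence all its forest edges lie within $K_x$. By item 2, no forest edge follows a core edge. ∎

*Proof of Theorem 10.* The sets $K_x$ are disjoint, and each contains a terminal other than $x$. So there are at most three roots.

In each case below we choose some core edges and an *anchor* in each $K_x$. Every other node of $F_x$ buys the first edge of its tree path to the anchor. By Lemma 11, every node of $F_x$ reaches all of $K_x$ in time to use any core edge there. A node that drops its forest edge no longer reaches its anchor along the forest, and by item 2 it cannot return to the forest after using a core edge.

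Only roots will buy more than one edge, and we check their deviations with item 3. For all other agents we check that they need their edge. We write $T=\{a,b,c\}$.

*Case 1: there is one root $x$.* The anchor is a terminal $a\in K_x\setminus\{x\}$. Root $x$ also buys all its core edges, say $j$ of them. No core edge touches $a$, so every agent needs its forest edge to reach $a$.

Delete the edges bought by $x$ and keep only the edges allowed by item 3. Then $x$, $a$ and the $j$ terminals outside $K_x$ lie in different components. So $x$ cannot do with fewer than $j+1$ edges.

*Case 2: there are two roots $x,z$, and $z=b$ is a terminal.* We may write $K_z\cap T=\{b,c\}$ and $K_x\cap T=\{a\}$. The anchors are $x$ and $b$. Agent $x$ buys $\{x,c\}$ and agent $b$ buys $\{b,a\}$. Everyone reaches all terminals and buys one edge. The two core edges are disjoint. So the nodes of $F_x$ need their edges to reach $c$, and the nodes of $F_z$ need theirs to reach $a$.

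In all remaining cases, no root is a terminal.

*Case 3: there are roots $x,z$ with $K_x\cap T=\{a\}$, $K_z\cap T=\{b\}$, $\lambda(x,c)<\lambda(x,b)$ and $\lambda(z,c)<\lambda(z,a)$.* Both $x$ and $z$ are anchors and buy both their core edges. These form the path $b,x,c,z,a$, whose labels increase strictly from $c$ outwards.

If there is a third root, its tree gets the anchor $c$. Otherwise we delete the parent edge of $c$ and make $c$ the anchor of its subtree. This subtree contains no node of $K_x\cup K_z$. In either case, everyone reaches all terminals.

Without its forest edge, a non-anchor in the tree of $c$ reaches no terminal. A non-anchor in the tree of $x$ can then enter the core path only at $a$, from where it cannot pass $z$. So it misses $c$.

Root $x$ can reach $b$ only by buying an edge to $b$. Neither this edge nor the terminal $a$ leads to $c$. So $x$ needs two edges. The arguments for $z$ and its tree are symmetric.

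*Case 4: there are two roots, and Cases 2 and 3 do not apply.* We can choose names so that $K_x\cap T=\{a\}$, $b\in K_z$, and either $c\in K_z$ or $\lambda(x,b)\le\lambda(x,c)$. The anchors are $a$ and $z$. Root $x$ buys $\{x,b\}$ and $\{x,c\}$ in addition to its forest edge, and $z$ buys $\{z,a\}$. The nodes of $F_z$ reach $c$ within $K_z$ or along $b,x,c$. So everyone reaches all terminals.

No other core edge touches $a$ or $z$. Hence every forest edge, and the edge $\{z,a\}$, is needed by its buyer to reach $a$. Without the edges of $x$, the edges allowed by item 3 leave $x,a,b,c$ in four different components. So $x$ needs three edges.

It remains to treat three roots $x_0,x_1,x_2$, where $K_{x_i}\cap T=\{t_i\}$. Indices are taken modulo $3$.

*Case 5: the two core edges of some root, say $x_0$, have the same label.* All roots are anchors. Root $x_0$ buys both its core edges, while $x_1$ and $x_2$ buy their edges to $t_0$. The core edges form the disjoint paths $t_1,x_0,t_2$ and $x_1,t_0,x_2$. The first is temporal in both directions, so everyone reaches all terminals.

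The nodes of $F_{x_1}$ and $F_{x_2}$ need their edges to reach $t_0$. The non-anchors of $F_{x_0}$ need theirs to reach $t_1$. Root $x_0$ needs two edges, since no core edge of another agent touches $t_1$ or $t_2$.

*Case 6: there are three roots, and Cases 3 and 5 do not apply.* Each root has a strictly earlier core edge, and no two of these edges end in the same terminal. So we can number the roots such that
$$\mu_i:=\lambda(x_i,t_{i+1})<\nu_i:=\lambda(x_i,t_{i+2})\quad\text{for all }i,$$
and such that $\mu_1$ is smallest among the $\mu_i$. We use the core path
$$x_2\ \overset{\nu_2}{\text{——}}\ t_1\ \overset{\mu_0}{\text{——}}\ x_0\ \overset{\nu_0}{\text{——}}\ t_2\ \overset{\mu_1}{\text{——}}\ x_1\ \overset{\nu_1}{\text{——}}\ t_0 .$$

The anchors are $x_0$, $x_1$ and $t_2$. Root $x_0$ buys both its core edges, $x_1$ buys $\{x_1,t_0\}$, and $t_2$ buys $\{t_2,x_1\}$. Root $x_2$ buys $\{x_2,t_1\}$ in addition to its forest edge. The paths $t_1,x_0,t_2$ and $t_2,x_1,t_0$ are temporal, so everyone reaches all terminals.

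Since $\nu_0>\mu_0\ge\mu_1$, a temporal path cannot continue after crossing $\{x_0,t_2\}$ in either direction. We now check all agents.

- Without its forest edge, a non-anchor of $F_{x_1}$ enters the core path only at $t_1$. A non-anchor of $F_{x_2}$ enters it only at $x_2$. Both miss $t_0$.
- Without its forest edge, a non-anchor of $F_{x_0}$ enters the core path only at $t_0$. It cannot pass $x_1$, so it misses $t_2$.
- Agents $x_1$ and $t_2$ need their core edges to reach $t_0$.
- Without its edges, $x_0$ reaches neither $t_1$ nor $t_2$. These lie in different components of the remaining core edges. By item 3, one new edge yields at most one of them.
- Without its edges, $x_2$ reaches no terminal. By item 3, one new edge lets it enter the core path at only one node. No node of this path reaches both $t_1$ and $t_0$ along it.

So the profile is an NE in every case. The forest has at most $n-|A|$ edges, and we add at most two, four or five core edges for $|A|=1,2,3$, respectively. This gives at most $n+2$ edges. ∎

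## 4 Efficiency of Equilibria

All profiles constructed above are within a constant factor of the social optimum.

**Corollary 12.**

1. *In both settings, the PoS of additive $8$-approximate NE is at most $8n/(n-1)$.*
2. *In the global setting, the PoS of multiplicative $15$-approximate NE is $1$.*
3. *In both settings, the PoS of NE for lifetime at most three is at most $1+k/(n-1)$.*
4. *In the local setting, the PoS of NE for three terminals is at most $1+3/(n-1)$.*

*Proof.* Item 2 is Theorem 7. For the other items, divide the bounds of Corollary 6, Theorem 9 and Theorem 10 by the lower bound $n-1$ on the optimum. ∎

## 5 Conclusion and Outlook

Every temporal clique can be connected through at most six hubs, with each node paying for at most eight incident edges. Approximately stable networks of nearly optimal cost therefore exist for all labels and all terminal sets. Exact equilibria exist in the two smallest cases that were open in the local setting.

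The main remaining question is whether exact equilibria always exist. The first open cases are now lifetime four, four terminals in the local setting, and three terminals in the global setting. A constant multiplicative guarantee in the local setting would be a natural intermediate step. It would require that every paying agent depend on its own purchases, which Theorem 1 does not ensure.

The optimal constants in Theorem 1 are also unknown. In the worst case, the number of hubs lies between two and six, and the number of edges per node lies between two and eight.
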